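\documentclass[11pt]{article}
\usepackage[english]{babel}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}

\begin{document}
\title{Rigidly rotating sources of the Kerr metric\\ with vanishing viscosity and heat flow}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We construct regular rotating bodies, matched exactly to the Kerr metric, in which both viscosity and heat flow vanish. In the first part we obtain by quadratures the general stationary axially symmetric metric whose viscosity vanishes in every meridional frame. This gives regular interiors for spheroids and convex Cassinian ovals without any weak field assumption. In the second part we also remove the heat flow, with the fluid in rigid rotation. Every sufficiently large surface of a given convex shape then bounds an analytic source that satisfies the dominant and strong energy conditions. The main result is that every Kerr metric of positive mass is the exterior field of a rigidly rotating body which is a homogeneous perfect fluid outside an arbitrarily small core. The core departs from a perfect fluid only by an arbitrarily small azimuthal stress. For slow rotation the same holds near any static star with an analytic equation of state, however compact.
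\end{abstract}

\section{Introduction}

The search for a material source of the Kerr metric is an old problem of relativistic astrophysics \cite{Hern,Kras}. The natural candidate is a rigidly rotating perfect fluid, since viscosity damps differential rotation. Boyer \cite{Boyer} determined the possible boundaries of such a body. Roos \cite{Roos} showed that a fluid solution exists near the boundary, but his result does not give a complete body. Approximate global models with constant density, polytropic or linear equation of state fail to reproduce the Kerr quadrupole moment \cite{MMR1,MMR2,Cuchi}.

Much of the literature has therefore turned to anisotropic matter. The G\"urses--G\"ursey metrics \cite{GG} rotate differentially, and their regular members violate the weak energy condition \cite{TF}. The interiors of Hern\'andez-Pastora and Herrera \cite{HPH} (see also \cite{Maj}) have a meridional shear stress and an energy flux, and their energy conditions are tested numerically. Those of Kyriakopoulos \cite{Kyr} have a radial tension equal to the energy density and violate the dominant energy condition.

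Our starting point is the work of Viaggiu \cite{V18}. He observed that the substitution $x^1\to J(x^1)$, $x^2\to F(x^2)$ in the metric functions preserves the vanishing of the meridional shear stress, which he calls viscosity. He proposed to use it to fill Cassinian ovals in the Kerr metric. The resulting interiors carry heat flow, and their energy conditions are not examined. His asymptotically flat examples without heat flow are singular. The later Kerr sources in \cite{V23} again carry heat flow, and have a throat in place of a centre.

Here we obtain regular Kerr sources in rigid rotation with neither viscosity nor heat flow. Their two meridional pressures are equal and positive, and the energy conditions are proved. The remaining freedom can be used in two ways. One can prescribe the shape of the body, for instance a Cassinian oval (Theorem \ref{shape}). Or one can make the body a perfect fluid with a given equation of state everywhere outside a small core (Theorem \ref{main}). To our knowledge, no published Kerr source has these properties.

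In section 2 we integrate the condition of vanishing viscosity. Section 3 treats the matching. In section 4 we impose vanishing heat flow and prove the two existence theorems. Section 5 discusses the results and their limits. We use $G_{ab}=8\pi T_{ab}$, and coordinate subscripts on functions denote partial derivatives.

\section{The general solution with vanishing viscosity}

Consider the line element
\begin{equation}
ds^2=-e^{2U}(dt-\omega\,d\phi)^2+e^{-2U}\left(h+H^2d\phi^2\right),
\label{metric}
\end{equation}
where $h$ is a Riemannian metric on the meridional surface and $U,\omega,H$ are functions on that surface. Let $V=e^{-U}\partial_t$ and $W=e^UH^{-1}(\partial_\phi+\omega\partial_t)$, and complete them to an orthonormal frame with meridional vectors $S,L$. Following \cite{V18}, we write
\begin{equation}
T_{ab}=EV_aV_b+P_1S_aS_b+P_2L_aL_b+P_\phi W_aW_b+2KV_{(a}W_{b)}+2\mathcal H S_{(a}L_{b)},
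\end{equation}
with heat flow $K$ and viscosity $\mathcal H$. The four-velocity $V$ is parallel to a Killing vector, so the rotation is rigid.

The value of $\mathcal H$ depends on the choice of $S$ and $L$. In \cite{V18} it vanishes for one choice. We require it to vanish \emph{in every frame}, which means $\mathcal H=0$ and $P_1=P_2$.

Let $\nabla$, $\Delta_h$ and $\kappa_h$ be the connection, Laplacian and Gauss curvature of $h$. Set
\[
b=\frac{e^{4U}}{2H^2},\qquad C=2\,dU\otimes dU-b\,d\omega\otimes d\omega,\qquad
\mathcal DU=\frac1H\,{\rm div}(H\nabla U).
\]
The standard reduction along a timelike Killing vector \cite[chapters 18, 19]{Exact} gives
\begin{gather*}
e^{-2U}R_{VV}=\mathcal DU+b|d\omega|^2,\qquad
e^{-2U}R_{WW}=\mathcal DU+b|d\omega|^2-\Delta_hH/H,\\
R_{ij}=(\kappa_h+\mathcal DU)h_{ij}-\nabla_i\nabla_jH/H-C_{ij},
\end{gather*}
and $R_{VW}$ is a non-zero multiple of ${\rm div}(e^{4U}H^{-1}\nabla\omega)$. With $P=(P_1+P_2)/2$, it follows that
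\begin{align}
16\pi P&=e^{2U}\Delta_hH/H,\label{FP}\\
4\pi(E+2P+P_\phi)&=e^{2U}\left(\mathcal DU+b|d\omega|^2\right),\label{FE}\\
8\pi P_\phi&=e^{2U}\left(-\kappa_h+|dU|^2+\tfrac12b|d\omega|^2\right),\label{Fphi}\\
K=0\quad&\Longleftrightarrow\quad{\rm div}\left(e^{4U}H^{-1}\nabla\omega\right)=0.\label{FK}
\end{align}
The viscosity vanishes in every frame if and only if
\begin{equation}
\nabla_i\nabla_jH+HC_{ij}\quad\text{is proportional to }h_{ij}.
\label{iso}
\end{equation}
When (\ref{iso}) holds and $K=0$, the contracted Bianchi identity reads
\begin{equation}
dP+(E+P_\phi)\,dU=(P_\phi-P)\,dH/H .
\label{bianchi}
\end{equation}

Where $dH\neq0$ we can use \emph{area coordinates}: $\rho=H$, together with a coordinate $z$ that is constant along the gradient lines of $H$. Then
\begin{equation}
h=e^{2k}\left(d\rho^2+e^{2\mu}dz^2\right).
\end{equation}
This is the analogue of the areal gauge for spacetimes with two spacelike Killing vectors \cite{BCIM}. Weyl coordinates in vacuum correspond to $\mu=0$. The $\rho\rho$, $\rho z$ and $zz$ components of the Hessian of $\rho$ are $-k_\rho$, $-k_z$ and $e^{2\mu}(k+\mu)_\rho$. Thus (\ref{iso}) becomes
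\[
k_z=\rho\,C_{\rho z},\qquad (\mu+2k)_\rho=\rho\left(C_{\rho\rho}-e^{-2\mu}C_{zz}\right).
\]
In the variables $x=\rho^2$, $y=z^2$, and with $B_{ij}=4xU_iU_j-e^{4U}\omega_i\omega_j$ for $i,j\in\{x,y\}$, these equations are
\begin{equation}
k_y=B_{xy},\qquad (\mu+2k)_x=B_{xx}-\frac yx\,e^{-2\mu}B_{yy}.
\label{visc}
\end{equation}
Equation (\ref{FP}) reduces to
\begin{equation}
8\pi P=e^{2U-2k}\mu_x .
\label{press}
\end{equation}
The first of (\ref{visc}) is a quadrature, and the second is linear in $e^{2\mu+4k}$. Locally we may shift $z$ so that $z>0$. We have therefore proved the following.

\begin{theorem}\label{algo}
Choose any functions $U(x,y)$, $\omega(x,y)$, $k_0(x)$, $\Lambda_0(y)$, put $\Theta=\int B_{xx}\,dx$, and define
\begin{equation}
k=k_0+\int B_{xy}\,dy,\qquad
e^{2\mu+4k}=e^{2\Theta}\left[\Lambda_0-2\int\frac yx\,e^{4k-2\Theta}B_{yy}\,dx\right].
\label{quad}
\end{equation}
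Wherever the bracket is positive, the viscosity of (\ref{metric}) vanishes in every frame. Conversely, every metric (\ref{metric}) with this property has this form near any point where $H>0$ and $dH\ne0$.
\end{theorem}

No seed solution is needed. As an example, $U=0$, $\omega=\Omega x$, $k_0=-\Omega^2x/2$ and $\Lambda_0=1$ give $\mu=0$, $P=P_\phi=0$ and $2\pi E=\Omega^2e^{\Omega^2x}$, which is van Stockum's dust.

\section{Matching on Cassinian ovals and other surfaces}

From now on all fields are symmetric about the plane $z=0$. Suppose that $U,k,\mu,\omega/x$ are smooth functions of $(x,y)$ and that $k=0$ at $x=0$. Then the metric is smooth in the Cartesian coordinates $(\rho\cos\phi,\rho\sin\phi,z)$, including on the axis and at the centre. Indeed, $\rho\,d\rho$ and $\rho^2d\phi$ are smooth forms, and $(e^{2k}-1)/x$ is a smooth function. We call such a metric regular.

We call a surface $\Sigma$ \emph{admissible} if it has an equation
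\[
y=\eta(x),\qquad 0\le x\le x_0,
\]
where $\eta$ is analytic on $[0,x_0]$, $\eta'<0$ and $\eta(x_0)=0$. We write $\xi=\eta(x)-y$, so that the body is the region $\xi\geq0$. Spheroids are admissible. For the Cassinian ovals $(\rho^2+z^2-\ell^2)^2+4\ell^2z^2=4\ell^2c^2$ of \cite{V18} we have
\[
\eta=2\ell\sqrt{c^2+x}-x-\ell^2,\qquad \eta'=\frac{\ell}{\sqrt{c^2+x}}-1 .
\]
They are admissible when $c>\ell$, which is the range in which they have positive curvature.

\begin{theorem}\label{match}
Let a regular vacuum metric (\ref{metric}) be given in Weyl coordinates near an admissible surface $\Sigma$. Then (\ref{quad}) produces a regular interior whose viscosity vanishes in every frame and which joins the vacuum metric in a $C^1$ way on $\Sigma$. In particular there is no surface layer.
\end{theorem}

\begin{proof}
Mark the vacuum functions with $+$. Let $U$ be any smooth extension of $U^+$ to the body. Let $\varphi$ be a cutoff equal to $1$ near $0$ and vanishing on $[1,\infty)$, and put
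\[
\omega=\omega^+(x,\eta(x))-\xi\,\varphi(\xi/\lambda)\,\omega^+_y(x,\eta(x)),\qquad\lambda>0 .
\]
Then $\omega/x$ is smooth, and $\omega$ agrees with $\omega^+$ to first order on $\Sigma$. Start all the integrals of Theorem \ref{algo} on $\Sigma$, and take for $k_0$ and $\Lambda_0$ the values of $k^+$ and $e^{4k^+}$ there.

As $\lambda\to0$ the first derivatives of $\omega/x$ stay bounded, and hence so do $k$ and $\Theta$. The function $B_{yy}/x=4U_y^2-e^{4U}\omega_y^2/x$ is bounded, and it is non-negative outside the layer $\xi\le\lambda$. Since we integrate towards decreasing $x$, the bracket in (\ref{quad}) is at least $\Lambda_0-O(\lambda)$. It is therefore positive for small $\lambda$.

On the axis $B_{xy}=0$, so $k$ keeps the value $0$ that it has at the pole. The interior is thus regular. On $\Sigma$ the functions $k,\mu$ and their tangential derivatives equal the vacuum ones. Both sides obey (\ref{visc}), and $\partial_x,\partial_y$ are transverse to $\Sigma$, so all first derivatives agree.
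\end{proof}

The theorem applies to the Kerr metric whenever some Killing vector $\partial_t+\Omega\partial_\phi$ is timelike on $\Sigma$. These interiors still carry heat flow in general, and their density need not be positive. We now remove both defects.

\section{Sources with vanishing heat flow}

Write $\omega=\Omega\,x\,w(x,y)$, where $\Omega$ is a constant. The condition (\ref{FK}) holds if
\begin{equation}
\partial_x\left[e^{4U+\mu}(xw)_x\right]+\left(y\partial_y+\tfrac12\right)\left[e^{4U-\mu}w_y\right]=0 .
\label{heat}
\end{equation}
As an equation for $w$ this is elliptic, and the matching conditions overdetermine it. We shall instead prescribe $w$ and solve for $U$. With $v=(v_1,v_2,v_3)=(k,\ \mu+2k,\ \mu+4U)$, equations (\ref{visc}) and (\ref{heat}) form the first order system
\begin{equation}
\begin{aligned}
\partial_yv_1&=B_{xy},\qquad\qquad
\partial_xv_2=B_{xx}-\frac yx\,e^{-2\mu}B_{yy},\\
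\partial_xv_3&=-\frac{(xw)_{xx}+e^{-2\mu}\left[yw_{yy}+\frac12w_y+yw_y(4U-\mu)_y\right]}{(xw)_x}.
\end{aligned}
\label{system}
\end{equation}
Since $B_{yy}/x=4U_y^2-\Omega^2xe^{4U}w_y^2$, the system is singular neither on the axis nor on the equatorial plane. It contains $\Omega$ only through $\Omega^2$.

The next lemma solves it on the whole body. The weighted norm adapts Nagumo's proof of the Cauchy--Kovalevskaya theorem \cite{Nagumo,Walter}.

\begin{lemma}\label{fill}
Let $\Sigma$ be admissible and let $\mathcal N$ be a complex neighbourhood of the rectangle $[0,x_0]\times[0,\eta(0)]$. There are $\epsilon_0>0$ and a smaller neighbourhood $\mathcal G$ of the rectangle with the following property. If $\bar v$ and $w$ are holomorphic on $\mathcal N$ and
\[
\sup_{\mathcal N}\left(|\bar v|+|w-1|\right)+|\Omega^2|<\epsilon_0,
\]
then (\ref{system}) has a bounded holomorphic solution $v$ on $\mathcal G$ with $v=\bar v$ on $\Sigma$. It depends holomorphically on $(\bar v,w,\Omega^2)$ and is real for real data. If $\bar v$ solves (\ref{system}) up to $O(\xi^n)$, then $v-\bar v=O(\xi^{n+1})$. If $\bar v$ solves it exactly, then $v=\bar v$.
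\end{lemma}

\begin{proof}
Use $X=\eta(x)$ in place of $x$, so that $\Sigma$ becomes the diagonal $X=y$. Choose a thin convex complex neighbourhood $\mathcal O$ of $[0,\eta(0)]$, symmetric under conjugation. We take it so thin that $\eta^{-1}$ is holomorphic with non-zero derivative near $\overline{\mathcal O}$, and $\overline{\mathcal O}\times\overline{\mathcal O}$ corresponds to a subset of $\mathcal N$. On $\mathcal O\times\mathcal O$ put
\[
D=\min\{{\rm dist}(X,\partial\mathcal O),{\rm dist}(y,\partial\mathcal O)\}-c_0|X-y|,\qquad
\mathcal G=\{D>0\}.
\]
For small $c_0>0$ the set $\mathcal G$ contains the rectangle. The distance to $\partial\mathcal O$ is concave on $\mathcal O$. Hence, when either variable moves a distance $t$ along the segment towards the other, $D$ increases by at least $c_0t$.

Let $\mathcal B$ be the Banach algebra of holomorphic functions on $\mathcal G$ with finite norm
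\[
\|f\|=\sup|f|+\sup D^{1/2}\left(|f_X|+|f_y|\right).
\]
Put $\mathcal I_yf=\int_X^yf(X,y')\,dy'$. We claim that $\mathcal I_y$, $\partial_y\mathcal I_y$ and $\partial_X\mathcal I_y$ are bounded on $\mathcal B$. The operator $\partial=\partial_X+\partial_y$ commutes with $\mathcal I_y$, so
\[
\partial_y\mathcal I_yf=f,\qquad \partial_X\mathcal I_yf=g-f,\qquad g=\mathcal I_y\partial f .
\]
Since $D$ is Lipschitz, Cauchy's estimate gives $|\partial^2f|\le c_1\|f\|D^{-3/2}$. Therefore
\begin{align*}
|g|&\le\|f\|\int_0^{|X-y|}(D+c_0t)^{-1/2}dt\le c_2\|f\|,\\
|\partial g|&\le c_1\|f\|\int_0^\infty(D+c_0t)^{-3/2}dt\le c_2\|f\|D^{-1/2}.
\end{align*}
Together with $g_y=\partial f$, this proves the claim. Exchanging the variables, and using $\eta',1/\eta'\in\mathcal B$, we get the same bounds for the operator $\mathcal I_x$ that integrates in $x$ from $\Sigma$.

Let $N[v]$ denote the right-hand side of (\ref{system}). For $f\in\mathcal B^3$ set $v=\bar v+(\mathcal I_yf_1,\mathcal I_xf_2,\mathcal I_xf_3)$. The system becomes
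\[
f=\Phi(f):=N[v]-(\partial_y\bar v_1,\partial_x\bar v_2,\partial_x\bar v_3).
\]
By the claim, $\Phi$ is a holomorphic map into $\mathcal B^3$ near $(f,\bar v,w,\Omega^2)=(0,0,1,0)$. For $w=1$ and $\Omega=0$, the function $N$ is quadratic in the derivatives of $U$. So $\Phi$ and its derivative in $f$ vanish at that point. For small data $\Phi$ is then a contraction of a small ball, and its fixed point is holomorphic in the data.

The fixed point is the limit of the iterates of $f=0$, which are real for real data. If $\Phi(0)$ and $f$ are $O(\xi^n)$, then $v-\bar v=O(\xi^{n+1})$ and so $\Phi(f)=O(\xi^n)$. This order of vanishing passes to the limit. Finally, $\Phi(0)=0$ gives $f=0$.
\end{proof}

We shall use the lemma as follows. Let $(v^+,w^+)$ be a regular analytic solution of (\ref{system}) near $\Sigma$, and suppose that
\begin{equation}
\bar v-v^+=O(\xi^{n+2}),\qquad w-w^+=O(\xi^{n+2}).
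\label{jets}
\end{equation}
Then $\bar v$ solves (\ref{system}) up to $O(\xi^n)$, so $v-v^+=O(\xi^{n+1})$. The two metrics therefore join in a $C^n$ way. As in section 3, $k=0$ on the axis and the interior is regular. Taylor polynomials in $\xi$ will always be taken at fixed $x$.

\subsection{Bodies of prescribed shape}

Consider an asymptotically flat vacuum field in non-rotating Weyl coordinates, regular on the axis, and put $r^2=x+y$. We assume that its functions $U^\circ,k^\circ,\omega^\circ/x$ are analytic in $(1/r,x/r^2)$ near $\{0\}\times[0,1]$, with
\begin{equation}
U^\circ=-\frac Mr+O(r^{-2}),\qquad k^\circ=O(r^{-2}),\qquad
\frac{\omega^\circ}x=-\frac{2J}{r^3}+O(r^{-4}).
\label{far}
\end{equation}
The Kerr metric has this form, with $J=Ma$.

\begin{theorem}\label{shape}
Let $M>0$ and $J\neq0$, and let $\Sigma$ be admissible. For all small $\epsilon>0$, the surface obtained by dilating $\Sigma$ by the factor $1/\epsilon$ bounds a regular analytic interior that joins the field (\ref{far}) in a $C^1$ way. The fluid rotates rigidly, its heat flow vanishes, and its viscosity vanishes in every frame. Moreover $E>0$ on the closed body, $P>0$ inside, $P=0$ on the boundary, and $(|P|+|P_\phi|)/E=O(\epsilon)$. Hence the weak, strong and dominant energy conditions hold.
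\end{theorem}

\begin{proof}
\emph{Step 1: a Newtonian model.} Let $\Delta$ be the flat Laplacian of $\mathbb R^3$. Choose a smooth spherical density $\varrho\geq0$ of mass $M$, supported in a ball inside $\Sigma$ and positive for $r\le r_0$. Let $I=\frac23\int\varrho\,r^2$ be its moment of inertia and $m(r)$ its mass function. Its superpotential $\chi_0(\mathbf x)=\int\varrho(\mathbf x')|\mathbf x-\mathbf x'|\,d^3x'$ (see \cite{Chandra}) is a smooth function of $x+y$. It satisfies
\[
\Delta^2\chi_0=-8\pi\varrho,\qquad -\tfrac12\,\partial_y\Delta\chi_0=\frac{m(r)}{2r^3}>0,
\]
and near $\Sigma$ it equals $\chi^+=Mr+I/(2r)$.

Put $F(\xi)=e^{\lambda\xi}-\sum_{j=0}^3(\lambda\xi)^j/j!$. The Euclidean gradient of $\xi$ vanishes only at the origin. For $\lambda\ge1$ we have in the body
\[
\Delta^2F(\xi)\ge e^{\lambda\xi}\left(\lambda^4|{\rm grad}\,\xi|^4-c_3\lambda^3\right),
\]
which is positive for $r\geq r_0$ once $\lambda$ is large. For small $t>0$, the function $\chi=\chi_0-tF(\xi)$ then satisfies $\chi-\chi^+=O(\xi^4)$ and, on the closed body,
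\begin{equation}
\Delta^2\chi<0,\qquad \partial_y\Delta\chi<0 .
\label{signs}
\end{equation}
Write $\chi$ as the cubic Taylor polynomial of $\chi^+$ in $\xi$ plus $\xi^4q$, with $q(x,y)$ smooth. Replace $q$ by a polynomial that is close to it in $C^4$. The new $\chi$ keeps these properties and is holomorphic near the rectangle.

\emph{Step 2: the exterior data.} Multiply all lengths by $\epsilon$, so that the boundary is $\Sigma$, the mass is $\epsilon M$ and the angular momentum is $\epsilon^2J$. Pass to coordinates rotating with angular velocity $\Omega=\epsilon J/I$. The exterior functions become
\begin{align*}
e^{2U^+}&=e^{2U^\circ}(1-\Omega\omega^\circ)^2-\Omega^2xe^{-2U^\circ},& k^+&=k^\circ+U^+-U^\circ,\\
e^{2U^+}\omega^+&=e^{2U^\circ}\omega^\circ(1-\Omega\omega^\circ)+\Omega xe^{-2U^\circ},&\mu^+&=0 .
\end{align*}
Thus $v^+$ and $w^+=\omega^+/(\Omega x)$ solve (\ref{system}) and are analytic in $(x,y,\epsilon)$ near $\Sigma\times\{0\}$. Up to $O(\epsilon^2)$,
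\[
k^+=0,\qquad U^+=-\frac{\epsilon M}r=-\frac\epsilon2\Delta\chi^+,\qquad
w^+=1+\epsilon\left(\frac{4M}r-\frac{2I}{r^3}\right)=1+8\epsilon\chi^+_x .
\]

\emph{Step 3: the interior.} Let $\bar v$ be the quadratic Taylor polynomial of $v^+$ in $\xi$. Let $w$ be $8\epsilon\chi_x$ plus the quadratic Taylor polynomial of $w^+-8\epsilon\chi_x$. Then (\ref{jets}) holds with $n=1$. Since $\chi_x-\chi_x^+=O(\xi^3)$, we have $\bar v=O(\epsilon)$ and $w=1+8\epsilon\chi_x+O(\epsilon^2)$ on a fixed complex neighbourhood of the rectangle. Lemma \ref{fill} gives a regular interior with a $C^1$ matching. It is analytic in $\epsilon$, and $v=0$ at $\epsilon=0$.

\emph{Step 4: the signs.} The first two right-hand sides in (\ref{system}) are $O(\epsilon^2)$, as are the boundary values of $k$ and $\mu$. Hence $k,\mu=O(\epsilon^2)$. Write $U=\epsilon U_1+O(\epsilon^2)$. Since $\Delta=4(x\partial_x^2+\partial_x+y\partial_y^2+\frac12\partial_y)$, the third equation gives
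\[
4\,\partial_xU_1=-\left(x\partial_x^2+2\partial_x+y\partial_y^2+\tfrac12\partial_y\right)8\chi_x=-2\,\partial_x\Delta\chi .
\]
The boundary values then give $U_1=-\frac12\Delta\chi$. By (\ref{FP})--(\ref{Fphi}),
\[
P=O(\epsilon^2),\qquad P_\phi=O(\epsilon^2),\qquad 8\pi E=-\epsilon\,\Delta^2\chi+O(\epsilon^2),
\]
uniformly on the body. By (\ref{signs}), $E$, $E+P_\phi$ and $U_y$ are positive for small $\epsilon$. Equation (\ref{press}) and the $C^1$ matching give $P=0$ on $\Sigma$. Equation (\ref{bianchi}) gives $P_y=-(E+P_\phi)U_y<0$, so $P>0$ inside.
\end{proof}

\subsection{Perfect fluid bodies with a small anisotropic core}

We describe a barotropic perfect fluid, with pressure $p$ and energy density $\mathcal E$, by means of $u=\int_0^pdp/(\mathcal E+p)$. Then $p=\Pi(u)$ and $\mathcal E=\Pi'(u)-\Pi(u)$, with $\Pi(0)=0$.

By a \emph{static star} we mean a spherical static solution for such a fluid, with a regular centre, mass $M$ and finite area radius $R$. We assume that $\Pi$ is analytic on $[0,u_c]$, where $u_c$ is the central value, and that $p,\mathcal E>0$ for $u>0$. Examples are the homogeneous stars with any $R>9M/4$.

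Such a star is analytic in isotropic Cartesian coordinates, because it solves an analytic elliptic system. To first order in a rigid rotation $\Omega$, the comoving metric acquires only the component $g_{t\phi}=\Omega\,\varpi\,r^2\sin^2\theta$, where $r$ is the area radius \cite{Hartle}. Hartle's function $\varpi$ is positive, is analytic in $r^2$ at the centre, and is $C^1$ at the surface. Outside it equals $1-2I/r^3$, where $I>0$ is the moment of inertia.

\begin{theorem}\label{main}
Fix $\delta>0$ and an integer $n\geq2$.

\emph{(a)} Given a static star, there is $a_0>0$ such that for $|a|<a_0$ the Kerr metric with parameters $M,a$ is the exterior field of a regular body, diffeomorphic to a ball, with the following properties.
\begin{enumerate}
\item The body rotates rigidly, with $\Omega=Ma/I$. Its heat flow vanishes, and its viscosity vanishes in every frame.
\item Outside a central core of proper radius less than $\delta R$, it is a perfect fluid with the equation of state of the static star. The pressure is positive inside and vanishes on the boundary.
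\item In the core, $E$, $P$ and $P_\phi$ are positive, and their relative differences from the static values are $O(a^2/MR)$. In particular $P_\phi/P=1+O(a^2/MR)$.
\item The metric is piecewise analytic, $C^n$ across the surface of the core and $C^1$ across the boundary.
\end{enumerate}
The weak and strong energy conditions hold. The dominant one holds if $p<\mathcal E$ inside the static star.

\emph{(b)} For every $M>0$ and every real $a$ there is $R_0$ such that all these conclusions hold for the homogeneous star of mass $M$ and any radius $R>R_0$.
\end{theorem}

\begin{proof}
We use units in which $R=1$. Steps 1--4 prove (a), and step 5 proves (b).

\emph{Step 1: the boundary data.} Put $\iota=I/M$, $a=\iota\Omega$ and $\Omega^2=M\nu$. Let $r,\vartheta$ be Boyer--Lindquist coordinates, and set $\Xi=r^2+a^2\cos^2\vartheta$, $\Gamma=r^2-2Mr+a^2$ and $\sigma=\int_1^r\Gamma^{-1/2}dr$. In the frame rotating with angular velocity $\Omega$, the Kerr metric has the form (\ref{metric}) with
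\begin{align*}
e^{2U}&=1-\frac{2Mr}\Xi(1-a\Omega\sin^2\vartheta)^2-\Omega^2(r^2+a^2)\sin^2\vartheta,\\
e^{2U}\omega&=\Omega\sin^2\vartheta\left[r^2+a^2-\frac{2M\iota r}\Xi(1-a\Omega\sin^2\vartheta)\right],\\
H&=\sqrt\Gamma\,\sin\vartheta,\qquad h=e^{2U}\Xi\,(d\sigma^2+d\vartheta^2).
\end{align*}
Note that $a^2=\iota^2M\nu$ and $a\Omega=\iota M\nu$. As boundary we take the Boyer surface $U=U_b:=\frac12\ln(1-2M)$, that is
\begin{equation}
\frac r\Xi\left(1-\iota M\nu\sin^2\vartheta\right)^2+\frac\nu2(r^2+a^2)\sin^2\vartheta=1 .
\label{boyer}
\end{equation}
At $\nu=0$ this is $1/r=1$. By the implicit function theorem, on any given strip $|{\rm Im}\,\vartheta|\le{\rm const}$ it has for small $\nu$ a solution $\sigma=\sigma_b(\vartheta)=O(\nu)$. This solution is even, $\pi$-periodic and holomorphic in $(\vartheta,\nu)$.

Define new isothermal coordinates $(s,\theta)$ by $\sigma\pm i\vartheta=s\pm i\theta+\sigma_b(\theta\mp is)$. The boundary is now $s=0$. We write
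\begin{equation}
h=e^{2\gamma}(ds^2+d\theta^2),\qquad H=e^\beta\sin\theta,\qquad\omega=\Omega\,\alpha\sin^2\theta,
\label{env}
\end{equation}
and $\Psi=(U,\beta,\gamma,\alpha)$. The function $\vartheta-\theta$ is odd and $\pi$-periodic in $\theta$, so $\sin\vartheta/\sin\theta$ is holomorphic and close to $1$. Hence the Cauchy data $\Psi^0=\Psi|_{s=0}$ and $\Psi^1=\Psi_s|_{s=0}$ are even, $\pi$-periodic and holomorphic in $(\theta,\nu)$.

At $\nu=0$ they are the data of the static star. For that star $e^s$ is proportional to the isotropic radius, $e^\beta=e^\gamma=re^U$ and $\alpha=e^{-2U}r^2\varpi$. We denote these functions by $\Psi_*(s)$.

\emph{Step 2: the perfect fluid envelope.} Impose $K=0$, $P=P_\phi=p$ and $E=\mathcal E$, with $u=U_b-U$. Let $\Delta_0=\partial_s^2+\partial_\theta^2$, and in this step let $\nabla$ be the flat gradient. Equations (\ref{FP})--(\ref{FK}) become
\begin{equation}
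\begin{aligned}
\Delta_0\beta&=1-|\nabla\beta|^2-2\beta_\theta\cot\theta+16\pi p\,e^{2\gamma-2U},\\
\Delta_0U&=-\nabla\beta\cdot\nabla U-U_\theta\cot\theta-2Y+4\pi(\mathcal E+3p)e^{2\gamma-2U},\\
\Delta_0\gamma&=-|\nabla U|^2-Y+8\pi p\,e^{2\gamma-2U},\\
\Delta_0\alpha&=2\alpha-\left[3\alpha_\theta+2\alpha(4U-\beta)_\theta\right]\cot\theta-\nabla\alpha\cdot\nabla(4U-\beta),
\end{aligned}
\label{envsys}
\end{equation}
where
\[
Y=\tfrac14M\nu\,e^{4U-2\beta}\left[\alpha_s^2\sin^2\theta+(2\alpha\cos\theta+\alpha_\theta\sin\theta)^2\right].
\]
We abbreviate this as $\Delta_0\Psi=\mathcal F[\Psi]$, with all products extended complex bilinearly. At $\nu=0$ it is solved by $\Psi_*$. We show that for any $L>0$ the Cauchy problem has a solution on all of $-L\le s\le0$ when $\nu$ is small. We use the classical fact that an elliptic equation is hyperbolic in the imaginary direction \cite{Gara}.

Let $\mathcal S\subset\{|s|<L+1\}$ be a convex complex neighbourhood of $[-L,0]$, symmetric under conjugation. We take it so thin that $\Psi_*$ extends holomorphically past $\overline{\mathcal S}$ and $u$ stays in the domain of $\Pi$. Put
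\[
\mathcal W=\{(s,\theta):\ s\in\mathcal S,\ |{\rm Im}\,\theta|+|s|<L+4\}.
\]
Let $\mathcal X$ be the Banach space of holomorphic functions on $\mathcal W$ that are even and $\pi$-periodic in $\theta$, with norm $\sup_s\|\Psi\|_s$, where
\[
\|\Psi\|_s=\sup_\theta\left(|\Psi|+|\Psi_s|+|\Psi_\theta|\right).
\]
For $\Psi\in\mathcal X$, the derivative $\Psi_\theta$ vanishes at the multiples of $\pi$, so $\Psi_\theta\cot\theta$ is holomorphic. We have $|\cot\theta|\le\coth1$ for $|{\rm Im}\,\theta|\geq1$. The maximum principle therefore gives $|\Psi_\theta\cot\theta|\le\|\Psi\|_s\coth1$ everywhere. Thus $\mathcal F$ maps a neighbourhood of $\Psi_*$ in $\mathcal X$ holomorphically into the bounded, even, periodic functions.

The Cauchy problem is equivalent to d'Alembert's formula
\begin{align*}
\Psi(s,\theta)={}&\frac{\Psi^0(\theta+is)+\Psi^0(\theta-is)}2+\frac1{2i}\int_{\theta-is}^{\theta+is}\Psi^1\,d\theta'\\
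&+\frac1{2i}\int_0^s\!\int_{\theta-i(s-s')}^{\theta+i(s-s')}\mathcal F[\Psi](s',\theta')\,d\theta'\,ds',
\end{align*}
in which all paths are segments and stay in $\mathcal W$. A first derivative of the last term does not differentiate $\mathcal F$. Its linearization $\mathcal K$ at $\Psi_*$ therefore satisfies
\[
\|\mathcal K\psi\|_s\le c_4\int_0^s\|\psi\|_{s'}\,|ds'|,\qquad\text{whence}\qquad
\|\mathcal K^j\|\le\frac{(c_4(L+1))^j}{j!}.
\]
So $1-\mathcal K$ is invertible. The implicit function theorem gives a solution $\Psi=\Psi_*+O(\nu)$ in $\mathcal X$, holomorphic in $\nu$ and real for real $\nu$.

We still have to check (\ref{iso}). By (\ref{envsys}), $G_{ab}/8\pi$ is the perfect fluid tensor plus a trace-free meridional tensor $Q$. The fluid tensor is conserved, because $dp=-(\mathcal E+p)dU$. Hence $Q$ is conserved, which means that $HQ$ is divergence-free on the meridional surface. Being also trace-free, $HQ$ is the real part of a holomorphic quadratic differential. At $s=0$, $Q$ is determined by the Cauchy data and by $\Delta_0H$. There $p=0$, so $\Delta_0H=0$ as in the Kerr metric, and $Q=0$. It follows that $Q=0$ identically.

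On the axis, the $s\theta$ component of (\ref{iso}) reads $(\beta-\gamma)_s=0$. Since $\beta=\gamma$ at the poles of the Kerr boundary, the axis is regular. Finally, $U_s>0$ on $[-L,0]$ for the static star, and this persists for small $\nu$. Hence $p>0$ for $-L\le s<0$.

\emph{Step 3: area coordinates on the inner surface.} Put $\tau=\sin^2\theta$. The functions of step 2 are holomorphic in $\tau$ for $|\tau|\le4$. The function $z=Z(s,\tau)\cos\theta$ is constant along the gradient lines of $H$ when
\begin{equation}
\beta_sZ_s+(1+2\tau\beta_\tau)\left[2(1-\tau)Z_\tau-Z\right]=0 .
\label{Z}
\end{equation}
In that case $x=\tau e^{2\beta}$, $y=(1-\tau)Z^2$, $w=\alpha e^{-2\beta}$, and
\begin{equation}
\begin{aligned}
e^{-2k}&=|dH|^2=e^{2\beta-2\gamma}\left[\tau\beta_s^2+(1-\tau)(1+2\tau\beta_\tau)^2\right],\\
e^{-2k-2\mu}&=|dz|^2=e^{-2\gamma}\left[(1-\tau)Z_s^2+\tau\left(2(1-\tau)Z_\tau-Z\right)^2\right].
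\end{aligned}
\label{kmu}
\end{equation}
Let $x_c$ be the value of $e^{2\beta}$ at $s=-L$, $\tau=1$. On $s=-L$ we prescribe $Z^2=(x_c-\tau e^{2\beta})/(1-\tau)$, which is holomorphic in $\tau$. The inner surface is then $x+y=x_c$.

Let $U_c$ and $w_c>0$ be the central values of $U$ and $w$ for the static star. The system (\ref{system}) is invariant under the rescaling
\begin{equation}
(x,y)\to\frac{(x,y)}{x_c},\qquad U\to U-U_c,\qquad w\to\frac w{w_c},\qquad
\Omega^2\to\Omega^2x_cw_c^2e^{4U_c}.
\label{scale}
\end{equation}
After it, the inner surface is the fixed admissible surface $x+y=1$. Take $\mathcal N=\{|x|<2,\ |y|<2\}$. The constant $\epsilon_0$ of Lemma \ref{fill} is then independent of $L$ and $\nu$.

Consider first $\nu=0$. Near the centre, $U$, $w$ and $\beta-s$ are analytic in $e^{2s}$, and $\beta_s=1+O(e^{2s})$. Equation (\ref{Z}) reduces to $Z_s=Z/\beta_s$. It has a solution with $Ze^{-\beta}=1+O(e^{2s})$, analytic in $e^{2s}$. Our $Z$ is a constant multiple of this solution, and the constant tends to $1$ as $L\to\infty$.

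Hence $(x,y)$ is an invertible analytic function of $(\tau e^{2s},(1-\tau)e^{2s})$ near the centre. By (\ref{kmu}), $U,k,\mu,w$ are analytic in $(x,y)$ there. Let $v_*,w_*$ be these static functions after the rescaling (\ref{scale}). They solve (\ref{system}) with $\Omega=0$, and $(v_*,w_*)\to(0,1)$ uniformly on $\mathcal N$ as $L\to\infty$. We now fix $L$ so large that
\begin{itemize}
\item the static sphere $s=-L$ has proper radius less than $\delta/2$;
\item $\sup_{\mathcal N}(|v_*|+|w_*-1|)<\epsilon_0/2$;
\item $|\beta_s^2-1|<1/6$ at $s=-L$.
\end{itemize}

Now let $\nu$ be small. The surface $s=-L$ is non-characteristic for (\ref{Z}). By the Cauchy--Kovalevskaya theorem, $Z$ is holomorphic in $(s,\tau,\nu)$ near $\{-L\}\times\{|\tau|\le3\}\times\{0\}$. At $\nu=0$ and $s=-L$, both expressions (\ref{kmu}) and the Jacobian $\partial(x,y)/\partial(s,\tau)$ are non-zero constant multiples of $1+\tau(\beta_s^2-1)$. They do not vanish for $|\tau|\le3$, and the rescaled $x$ equals $\tau$ there.

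The envelope thus defines a regular analytic solution $(v^+,w^+)$ of (\ref{system}) near $x+y=1$. Its Taylor coefficients in $\xi=1-x-y$ are holomorphic for $|x|\le2$ and small $\nu$. At $\nu=0$ they are those of $(v_*,w_*)$.

\emph{Step 4: the core.} Define $(\bar v,w)$ as $(v_*,w_*)$ plus the Taylor polynomial of degree $n+1$ in $\xi$ of $(v^+-v_*,\,w^+-w_*)$. Then (\ref{jets}) holds, and $(\bar v,w)=(v_*,w_*)+O(\nu)$ on $\mathcal N$. For small $\nu$, Lemma \ref{fill} gives a regular core without viscosity or heat flow, which joins the envelope in a $C^n$ way.

The core is analytic in $\nu$, and at $\nu=0$ it is the static one. So $E,P,P_\phi$ differ by $O(\nu)$ from the static values, which are positive on the closed core. Since $\nu=a^2/(\iota^2M)$, properties 1--4 and the energy conditions follow. This proves (a).

\emph{Step 5: arbitrary spin.} For the homogeneous star, $\Pi(u)=\frac{3M}{4\pi}(e^u-1)$. The interior Schwarzschild metric is analytic in $M$ at $M=0$. So is $\varpi$, which solves a linear equation with analytic coefficients. Hence $\iota=I/M$ is analytic, with the Newtonian value $\iota(0)=2/5$.

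Equations (\ref{boyer}) and (\ref{envsys}) are regular at $M=0$. We can therefore run the constructions of steps 1--4 with two parameters $(M,\nu)$ near $(0,0)$, with flat space as the unperturbed solution. All fields are then jointly analytic in $(M,\nu)$. Only the signs need a new argument.

At $M=0$ we have $a=\Omega=0$ and $\Pi=0$. For every small $\nu$ the envelope is then Minkowski space, with $U=k=0$ and $w=1$. The iteration of Lemma \ref{fill} gives $U=k=0$ and $\mu=\mu(y)$ in the core, which is flat as well. Thus $U,E,P,P_\phi$ are all divisible by $M$.

In the envelope, $U/M$ equals $(r^2-3)/2$ at $(M,\nu)=(0,0)$. So $U_s>0$, and hence $p>0$, for small $M>0$ and small $\nu$. Moreover $p=\Pi(U_b-U)$ is divisible by $M^2$. In the core, (\ref{bianchi}) gives
\[
P_y=-(E+P_\phi)U_y,\qquad P_\phi=P+2x\left[P_x+(E+P_\phi)U_x\right].
\]
Since $P=p$ on the surface of the core, these equations show in turn that $P$ and $P_\phi$ are divisible by $M^2$.

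Consequently $E/M$, $P/M^2$ and $P_\phi/M^2$ are analytic in $(M,\nu)$. At $(0,0)$ the first equals $3/4\pi$ and the other two equal $3(1-r^2)/8\pi$. These values are positive on the closed core. So the conclusions of (a) hold uniformly for all small $M>0$ and $\nu\geq0$.

In the original units the two parameters are $M/R$ and $\nu=a^2/(\iota^2MR)$. For fixed $M$ and $a$, both tend to zero as $R\to\infty$. This proves (b).
\end{proof}

The three families can be compared as follows. All are regular and match the exterior without a surface layer, and in all of them the viscosity vanishes in every frame.
\begin{itemize}
\item Theorem \ref{match}: given by quadratures; no weak field assumption; heat flow present in general; no claim on the energy conditions.
\item Theorem \ref{shape}: no heat flow; prescribed shape of large size; any exterior of the form (\ref{far}); all energy conditions.
\item Theorem \ref{main}: no heat flow; Kerr exterior; barotropic perfect fluid outside a small core; positive density and pressures.
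\end{itemize}

\section{Conclusions and open questions}

We have constructed regular Kerr sources that rotate rigidly and have neither of the dissipative terms studied in \cite{V18}. The main gains over earlier work are these.
\begin{enumerate}
\item The substitution of \cite{V18} requires a seed metric and involves two functions of one variable. Formula (\ref{quad}) involves two free functions of two variables, and it is the general solution of a stronger condition that does not depend on coordinates.
\item Large convex Cassinian ovals do bound Kerr sources, as proposed in \cite{V18}. These sources can be chosen with no heat flow and with all energy conditions satisfied.
\item For slow rotation, the local perfect fluid solution of Roos \cite{Roos} extends as close to the centre as we wish, and it can be completed to a regular body. Hence no argument that uses the perfect fluid equations only outside a fixed fraction of the radius can exclude a rigidly rotating Kerr source.
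\end{enumerate}

Theorem \ref{main} is consistent with the negative results of \cite{MMR1,MMR2,Cuchi}, which assume a perfect fluid up to the centre. Here the small stress $P_\phi-P$ deforms the core, and the core supplies the difference between the multipole moments of an ordinary star and those of the Kerr metric.

The thresholds $a_0$ and $R_0$, and the constant in the estimate of $P_\phi/P$, depend on $\delta$ and are not explicit. We therefore cannot shrink the core to a point at fixed $a$ and $R$, and we do not decide whether a rigidly rotating source made entirely of perfect fluid exists. As in \cite{HPH,V18}, the anisotropic stress is determined by the field equations rather than by a constitutive law. We have not studied stability, or the Cassinian ovals with $c\le\ell$.

\end{document}
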